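# Universal Statistics of Vortex Reconnections across the BCS-BEC Crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of Fermi superfluids indicate that reconnecting vortices approach and separate as $\delta\simeq A_\pm|t-t^*|^{1/2}$, with prefactors that vary from one collision to another. We prove this law and show that the prefactors obey universal laws of their own. The results hold on finite lattices for Bogoliubov-de Gennes and density-functional dynamics, at any coupling and temperature and with spin imbalance. They also hold for exact many-body evolution. For almost every initial state, every reconnection follows the square-root law, with a relative correction $c_\pm|t-t^*|$. In any smooth ensemble of initial states, the cumulative distributions of $A_\pm$ and $c_\pm$ have tails $A^{-4}$ and $c^{-2/3}$ with explicit coefficients, and the density of the reconnection angle is $\sin^3\phi$ times a continuous function. No Gaussian statistics, isotropy or stationarity is assumed. An asymptotically exact sum rule ties the time asymmetry of the fastest reconnections to the imbalance between deaths and births of elongated vortex loops.

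## Introduction

A tangle of quantized vortices changes its topology through reconnections, which gives these events a central role in quantum turbulence [1,2]. Nazarenko and West [3] obtained the square-root law for the distance $\delta$ between two reconnecting lines from a local solution of the Gross-Pitaevskii equation (GPE). The law was confirmed numerically [4,5], and Villois *et al.* [4] related its prefactors to the reconnection angle. Berry and Dennis [6] identified reconnections and the births and deaths of loops as the generic events of a complex wave field. Enciso and Peralta-Salas [7] rigorously constructed GPE solutions that reconnect according to this law.

In a Fermi superfluid the order parameter obeys no closed equation, and vortex cores contain Andreev states and unpaired atoms. Tylutki and Wlazłowski [8] nevertheless found exponents between 0.40 and 0.56 in nine zero-temperature simulations spanning the crossover, all started from two perpendicular lines. They attributed this agreement to the topology of the order parameter.

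Much less is known about the coefficients of the law. Experiments in helium show broad distributions of both the prefactor and the first correction [9]. Separation is often faster than approach, which has been linked to irreversibility [10,11]. The closest analytical work is that of Hannay [12], who computed the total rates of the three kinds of event in stationary, isotropic Gaussian fields.

In this article we first prove, for almost every initial state of a Fermi superfluid, that all reconnections satisfy

$$
\delta=A_\pm|\tau|^{1/2}\left[1+c_\pm|\tau|+O(\tau^2)\right],\qquad \tan\frac\phi2=\frac{A_-}{A_+}. \tag{1}
$$

Here $\tau=t-t^*$, the subscript is the sign of $\tau$, and $\phi$ is the angle of the wedge between the incoming lines. Our main result concerns the statistics of $A_\pm$, $c_\pm$ and $\phi$ under the full nonlinear dynamics. The idea that degenerate configurations fix the tails of distributions is familiar from optics [13] and defect kinetics [14]. To our knowledge, the laws obtained here have not been derived before.

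## The model

As in Ref. [8], we use a periodic lattice. It has $M=L^3$ sites $\mathbf r_l$, with any $L\ge5$. The orthonormal quasiparticle vectors $\psi_\eta=(u_\eta,v_\eta)^T$ evolve with

$$
H=\begin{pmatrix}K+U_\uparrow&\Delta\\ \Delta^*&-K-U_\downarrow\end{pmatrix}. \tag{2}
$$

Here $K$ is the lattice kinetic energy. The real diagonal matrices $U_\sigma$ contain traps, chemical potentials and mean fields. The gap is diagonal, $\Delta_l=-\gamma_l\nu_l$, with $\nu_l$ the anomalous density. The coupling $\gamma$ is constant in Bogoliubov-de Gennes (BdG) theory and depends on the densities in the asymmetric superfluid local density approximation (ASLDA).

We collect the state in the matrix $R=\sum_\eta\omega_\eta\psi_\eta\psi_\eta^\dagger$ of size $D=2M$. The weights are $\omega_\eta=\frac12\tanh(\beta E_\eta/2)$ for levels below the energy cutoff, and zero otherwise. Then $\nu_l=\alpha_{ll}$, where $\alpha$ is the upper right block of $R$. The normal densities are diagonal entries of fixed polynomials in $R$; with a cutoff, we assume for this that no retained level has exactly zero energy. The equation of motion is

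$$
i\hbar\dot R=[H(R,t),R]. \tag{3}
$$

It preserves the compact manifold $\mathcal O$ of Hermitian matrices with the given spectrum.

We make two assumptions.

1. $H$ is smooth in $R$ and $t$. This holds for BdG theory, and for ASLDA with its density dependence smoothly regularized at vanishing density. The evolution is then a diffeomorphism of $\mathcal O$ at every time.
2. At least 50 levels of each sign of energy are retained. At zero temperature and without a cutoff this means $M-|N_\uparrow-N_\downarrow|\ge50$. For comparison, Ref. [8] has $M=64^3$.

We treat exact many-body dynamics at the same time. In that case $R$ is a pure or mixed density operator on the even-parity Fock space, with $D=4^M/2$, and is not proportional to the identity. The Hamiltonian in Eq. (3) is arbitrary, and $\nu_l=\mathrm{tr}(R\,\hat c_{l\downarrow}\hat c_{l\uparrow})$. The second assumption is not needed in this case.

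The field $\nu(\mathbf r,t)$ is the Fourier interpolation of $\nu_l$, and vortices are its zeros. "Almost every" refers to the invariant volume $dR$ on $\mathcal O$. An *ensemble* is any smooth probability density $\rho$ of initial states. One example is a prepared vortex configuration subjected to an arbitrarily weak, smoothly distributed unitary perturbation.

## Analytical procedure

Vortex lines can change topology only at an *event*, a point where $\nu=0$ and $\nabla\mathrm{Re}\,\nu\times\nabla\mathrm{Im}\,\nu=0$. Write $e^{-i\theta}\nu=f+iw$. Events are the zeros of

$$
G=(f,w,\nabla w)\in\mathbb R^5
$$

in the five variables $(\mathbf r,t,\theta)$.

At an event let $g=|\nabla f|$ and $b=\partial_tw$. If $g>0$, place the origin at the event and the $z$ axis along $\nabla f$. Choose the $x,y$ axes so that $w_{xy}=0$, and set $\lambda_1=w_{xx}$, $\lambda_2=w_{yy}$. In the Jacobian matrix of $G$, the row of $w$ contains only $b$, and the column of $\theta$ contains only $\partial_\theta w_z=-g$. Expanding along them gives

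$$
\left|\det\frac{\partial G}{\partial(\mathbf r,t,\theta)}\right|=g^2|b\lambda_1\lambda_2|. \tag{4}
$$

The determinant vanishes if $g=0$. We call an event *nondegenerate* if the determinant is nonzero. We then choose between $\theta$ and $\theta+\pi$ by requiring $b>0$.

Below, time runs over an arbitrary compact interval. Constants $C$ may depend on this interval, the model and the ensemble.

The first step replaces the assumption of Gaussian statistics. Let $J(R;\mathbf r,t)\in\mathbb R^{20}$ list the real and imaginary parts of $\nu$ and of its first and second spatial derivatives, as functions of the initial state $R$. Define

$$
\sigma(R;\mathbf r,t)=\min_{|n|=1}|\nabla_R(n\cdot J)|.
$$

Where $\sigma>0$, all twenty quantities can be varied independently by changing $R$.

**Lemma 1.** *(a) For almost every $R$, we have $\sigma>0$ at all $(\mathbf r,t)$.*

*(b) The measures $d\mu_\xi=\rho\,\delta(J-\xi)\,dR$, restricted to $\sigma>0$, have total mass bounded uniformly in $(\xi,\mathbf r,t)$. For every continuous $h$ on $\mathcal O$, the integral $\int h\,d\mu_\xi$ is continuous in $\xi$.*

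*Proof.* For $L\ge5$, a Fourier interpolant can have any Taylor polynomial of degree three at a given point, by the Vandermonde determinant in each direction. Hence $n\cdot J=\sum_l(k_l\nu_l+\text{c.c.})$ with some $k_l\ne0$. As a function of the instantaneous state, this equals $\mathrm{tr}(XR)$ with a nonzero traceless Hermitian $X$.

At a critical point of this function on $\mathcal O$, the matrices $X$ and $R$ commute. Let $(x_i,r_i)$ be their joint eigenvalues. The second derivative along $e^{i\epsilon Y}Re^{-i\epsilon Y}$ has the classical form [15]

$$
-\sum_{i,j}(x_i-x_j)(r_i-r_j)|Y_{ij}|^2 .
$$

Its rank is $2P$, where $P$ counts the pairs $\{i,j\}$ that differ in both eigenvalues. We claim that $P\ge50$.

One such pair $\{i,j\}$ exists, since neither matrix is scalar. Every other index forms such a pair with $i$ or $j$, unless its eigenvalues are $(x_i,r_j)$ or $(x_j,r_i)$. Let $n_1,n_2$ count these two exceptional types. They form $n_1n_2$ pairs with each other, so

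$$
P\ge D-2+(n_1-1)(n_2-1).
$$

If $n_1,n_2\ge1$, then $P\ge D-2>50$. Otherwise, say $n_2=0$. Then $P\ge D-(n_1+1)$, and $n_1+1$ exceeds neither the multiplicity of $r_j$ nor that of $x_i$.

For quasiparticles, every multiplicity of $R$ is at most $D-50$ by the second assumption. In the many-body case, $X$ is a sum of commuting single-site terms. Take a site with $k_l\neq0$. The product eigenstates with even occupation of that site make up half of the basis, and they come in pairs split by $2|k_l|$. Every multiplicity of $X$ is therefore at most $3D/4$. The claim follows in both cases.

Near any critical point, 100 components of the gradient can thus be used as part of a coordinate system. By compactness in $(R,n,\mathbf r,t)$,

$$
\mathrm{vol}\{R:|\nabla_R(n\cdot J)|\le\epsilon\}\le C\epsilon^{100}.
$$

Passing from the instantaneous to the initial state changes only $C$. The gradient is Lipschitz in $(n,\mathbf r,t)$. Covering the 19-dimensional sphere of $n$ by balls of radius $\epsilon$ gives

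$$
\mathrm{vol}\{R:\sigma(R;\mathbf r,t)\le\epsilon\}\le C\epsilon^{81}. \tag{5}
$$

Covering the four variables $(\mathbf r,t)$ as well shows that the states with $\sigma\le\epsilon$ somewhere have volume at most $C\epsilon^{77}$. This proves (a).

For (b) we integrate by parts in the manner of Malliavin [16]. Put

$$
\Gamma_{ij}=\nabla_RJ_i\cdot\nabla_RJ_j,\qquad Q=\mathrm{tr}\,\Gamma^{-1},\qquad V_i=\sum_j(\Gamma^{-1})_{ij}\nabla_RJ_j .
$$

Then $\sigma^{-2}\le Q\le20\sigma^{-2}$, the function $Q$ is bounded away from zero, and $V_i\cdot\nabla_RJ_j=\delta_{ij}$.

For smooth $h$ compactly supported in $\{\sigma>0\}$, the function $\Pi[h](\xi)=\int h\,\delta(J-\xi)\,dR$ is smooth and compactly supported. It satisfies $\partial_i\Pi[h]=\Pi[\mathcal L_ih]$, where $\mathcal L_ih=\mathrm{div}(hV_i)$. Integrating once in each variable gives

$$
\sup|\Pi[h]|\le\int|\mathcal L_1\cdots\mathcal L_{20}h|\,dR .
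$$

Take a smooth partition of unity $\chi_k=\chi(4^{-k}Q)$, with $Q$ comparable to $4^k$ on the support of $\chi_k$. Since $\partial\Gamma^{-1}=-\Gamma^{-1}(\partial\Gamma)\Gamma^{-1}$, derivatives of order $j$ are $O(Q^{j+1})$ for $V_i$ and $O(Q^j)$ for $\chi_k$. Each $\mathcal L_i$ therefore costs at most a factor $CQ^2$. With Eq. (5),

$$
\sup\Pi[\chi_k\rho]\le C\,4^{40k}\,2^{-81k}=C\,2^{-k}.
$$

For continuous $h$, the integral $\int h\,d\mu_\xi=\sum_k\Pi[h\chi_k\rho]$ is thus a uniformly convergent series of continuous functions, bounded by $C\sup|h|$. ∎

The second step describes a single event. Its leading order is known [3,4,6], but we also need the first correction and a uniform bound on it.

**Lemma 2.** *A nondegenerate event is a loop death if $\lambda_1,\lambda_2>0$ and a loop birth if $\lambda_1,\lambda_2<0$. The diameter of the loop is asymptotic to $A_\circ|\tau|^{1/2}$, with $A_\circ^2=8b/\min|\lambda_i|$.*

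*Otherwise the event is a reconnection obeying Eq. (1). For the side $\pm$, label the axes so that $\pm\lambda_2>0$, and set $\Theta=w_{xxx}-3w_{xz}f_{xx}/g$. Then*

$$
A_\pm^2=\frac{8b}{|\lambda_1|},\qquad
c_\pm=\frac{5b\,\Theta^2}{36|\lambda_1|^3}+\tilde c_\pm,\qquad
|\tilde c_\pm|\le\frac{C}{g^2b\,\lambda_1^2|\lambda_2|}. \tag{6}
$$

*Proof.* Since $gb\ne0$, the equations $f=w=0$ can be solved as $z=Z(x,y)$ and $\tau=T(x,y)$. Both functions begin at second order, and

$$
T=\tfrac12(\kappa_1x^2+\kappa_2y^2)+\dots,\qquad\kappa_i=-\lambda_i/b .
$$

The vortices are the level curves of $T$, lifted by $Z$. Extrema of $T$ give the stated loops, and saddles give reconnections.

Consider $\tau=s^2>0$ with $\kappa_1>0>\kappa_2$. The other side follows by replacing $T$ with $-T$. Near the event the two arcs have opposite signs of $x$, and they satisfy $|x|\ge\mathrm{const}\,(|s|+|y|)$. The closest points therefore have $x,y=O(s)$.

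After division of all lengths by $s$, the arcs depend smoothly on $s$. At $s=0$ they are the planar curves $x=\pm[(2+|\kappa_2|y^2)/\kappa_1]^{1/2}$, whose squared distance has a unique, nondegenerate minimum at the vertices. By the implicit function theorem, $\delta/|s|$ is smooth in $s$. It is also even, because $s\to-s$ reflects the rescaled arcs through the origin.

This proves the expansion in Eq. (1), with $A_+^2=8/\kappa_1$ and $A_-^2=8/|\kappa_2|$. The asymptotes $y=\pm|\kappa_1/\kappa_2|^{1/2}x$ give the angle relation.

The closest points have ordinates $y_1,y_2=O(s^2)$, and their heights differ by $O(s^3)$. Put $x_0^2=2\tau/\kappa_1$. Solving $T=\tau$ for $x$ on each arc gives the squared distance

$$
4x_0^2+x_0^4\left(\frac{5T_{xxx}^2}{9\kappa_1^2}-\frac{T_{xxxx}}{3\kappa_1}\right)
-\frac2{\kappa_1}\sum_{i=1}^2\left(\kappa_2y_i^2+T_{xxy}x_0^2y_i\right)+(y_1-y_2)^2+O(s^5).
$$

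The displayed terms are minimal at $y_1=y_2=-T_{xxy}x_0^2/(2\kappa_2)$. Hence

$$
c_+=\frac{5T_{xxx}^2}{36\kappa_1^3}-\frac{T_{xxxx}}{12\kappa_1^2}+\frac{T_{xxy}^2}{4\kappa_1^2\kappa_2}. \tag{7}
$$

To bound these terms, eliminate $z$ through $f=0$, which turns $w$ into a function $W(x,y,\tau)$. Derivatives of $\nu$ of any fixed order are uniformly bounded. The rescaled functions $g^{-2}f(g\mathbf r,g^2\tau)$ and $g^{-2}w(g\mathbf r,g^2\tau)$ therefore have bounded Taylor coefficients, and the first has unit $z$ derivative. It follows that the coefficient of $x^iy^j\tau^k$ in $W$ is $O(g^{2-i-j-2k})$.

Counting $\tau$ as second order, write

$$
W=b\tau+\tfrac12(\lambda_1x^2+\lambda_2y^2)+(W_3+\tau W_1)+(W_4+\tau W_2+\tau^2W_0)+\dots,
$$

where $W_j$ is homogeneous of degree $j$ in $(x,y)$. Substituting $z=-f_{xx}x^2/(2g)+\dots$ shows that $\partial_x^3W_3=\Theta$. The homogeneous parts of $T$ obey

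$$
bT_3=-W_3-T_2W_1,\qquad bT_4=-W_4-T_3W_1-T_2W_2-T_2^2W_0 .
$$

Therefore

$$
T_{xxx}=-\frac\Theta b+O\!\left(\frac{|\lambda_1|}{gb^2}\right),\qquad
T_{xxy}=O\!\left(\frac1{gb^2}\right),\qquad
T_{xxxx}=O\!\left(\frac1{g^2b^3}\right).
$$

Insert these into Eq. (7). Since $\Theta=O(1/g)$, and $b$ and $|\lambda_i|$ are bounded above, Eq. (6) follows. ∎

## Results

**Theorem 1.** *For almost every initial state, each bounded time interval contains finitely many events, and all of them are nondegenerate. In particular, every reconnection obeys Eq. (1). For a fixed compact interval, the states with this property form an open dense set.*

*Proof.* On $\{\sigma>0\}$, the derivative of $G$ with respect to $R$ is onto. The parametric transversality theorem [17] states that a regular value of a smooth family is a regular value of almost every member. Together with Lemma 1(a), it shows that for almost every $R$ the determinant (4) is nonzero at all zeros of $G$.

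These zeros are isolated, hence finite in number on a compact interval, and Lemma 2 applies to each. The degenerate zeros form a compact set, so its projection to $\mathcal O$ is closed. A countable union of intervals covers all times. ∎

We now count events in a bounded time interval and in any open region containing a lattice site. Let $N(\cdots)$ be the mean number of reconnections with the stated property. Let $N_+^\circ$ and $N_-^\circ$ count loop deaths and loop births, respectively.

**Theorem 2.** *In every ensemble the mean number of events is finite. There are finite constants $B_\pm,S_\pm\ge0$ and a continuous function $F$ on $[0,\pi]$ such that*

$$
\frac{dN}{d\phi}=F(\phi)\sin^3\phi, \tag{8}
$$

$$
\lim_{A\to\infty}A^4N(A_\pm>A)=\lim_{A\to\infty}A^4N^\circ_\pm(A_\circ>A)=B_\pm, \tag{9}
$$

$$
\lim_{c\to\infty}c^{2/3}N(c_\pm>c)=S_\pm. \tag{10}
$$

*Moreover, $N(c_\pm<-c)=O(c^{-p})$ for every $0<p<1$.*

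*Proof.* Consider the measure $\rho\,\delta(G)\,dR\,d\mathbf r\,dt\,d\theta$ on the smooth manifold $\{G=0,\ \sigma>0\}$, multiplied by the determinant (4). Integrating first over $(\mathbf r,t,\theta)$ counts nondegenerate events with $\sigma>0$. By Lemma 1(a) and Theorem 1, these are almost surely all the events. Integrating first over $R$ gives a Kac-Rice formula [18], which we express through the measures $\mu_\xi$.

At fixed $\theta$, the condition $G=0$ sets five linear combinations of $\xi$ to zero. Three of the other fifteen are the entries of the Hessian of $w$ in the plane normal to $\nabla f$. Their volume element is $|\lambda_1-\lambda_2|\,d\lambda_1d\lambda_2\,d\vartheta$, where $\vartheta\in[0,\pi)$ is the direction of the $x$ axis.

Let $\zeta$ denote $(\mathbf r,t,\theta,\vartheta)$ together with the remaining twelve components. All these variables range over bounded sets. For any measurable quantity $h\ge0$ attached to an event with labelled axes,

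$$
\Big\langle\sum h\Big\rangle=\int d\zeta\,g^2\int d\lambda_1d\lambda_2\,|\lambda_1\lambda_2(\lambda_1-\lambda_2)|\int d\mu_{\zeta,\lambda_1,\lambda_2}\,b_+h. \tag{11}
$$

Here $b_+=\max(b,0)$, and the sum includes both labellings of each event. The weight is the one used for Gaussian fields in Ref. [12]. Lemma 1(b) controls it under nonlinear evolution, and $h=1$ gives a finite mean number of events.

By the same lemma and dominated convergence,

$$
\mathcal P(\lambda_1,\lambda_2)=\int d\zeta\,g^2\int d\mu_{\zeta,\lambda_1,\lambda_2}\,b_+
$$

is continuous and compactly supported. Each reconnection has one labelling with $\lambda_1=-\Lambda\sin^2(\phi/2)$, $\lambda_2=\Lambda\cos^2(\phi/2)$ and $\Lambda>0$. The Jacobian of this substitution is $\frac12\Lambda\sin\phi$. This proves Eq. (8), with

$$
F(\phi)=\frac18\int_0^\infty\Lambda^4\,\mathcal P\!\left(-\Lambda\sin^2\tfrac\phi2,\ \Lambda\cos^2\tfrac\phi2\right)d\Lambda .
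$$

For the tails, define an integral over events with $\lambda_1=0$:

$$
I_\pm[h]=\int d\zeta\,g^2\int_{\pm\lambda_2>0}d\lambda_2\,\lambda_2^2\int d\mu_{\zeta,0,\lambda_2}\,b_+h .
$$

Let $m\ge0$ be continuous in $R$ at fixed $\zeta$, with $gm$ bounded. Consider the labelled events with $\pm\lambda_2>0$, a prescribed sign of $\lambda_1$, and $|\lambda_1|<\epsilon m$. We claim that their mean number is

$$
\tfrac12\epsilon^2I_\pm[m^2]+o(\epsilon^2), \tag{12}
$$

*whichever sign of $\lambda_1$ is prescribed*.

To see this, put $|\lambda_1|=\epsilon a$ in Eq. (11) and divide by $\epsilon^2$. By Lemma 1(b), the measures converge weakly to $\mu_{\zeta,0,\lambda_2}$. The integral of $b_+\mathbf 1_{m>a}$ therefore converges, except for the countably many $a$ at which $\{m=a\}$ has positive measure. The full integrand is bounded by $Cg^2a\,\mathbf 1_{a<C/g}$, which is integrable. Dominated convergence and $\int_0^ma\,da=m^2/2$ give Eq. (12). Adding the restriction $|\lambda_1|<|\lambda_2|$ does not change the limit.

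Now take $m=8b_+$ and $\epsilon=A^{-2}$. By Lemma 2, one sign of $\lambda_1$ selects the reconnections with $A_\pm>A$. The other sign, with the added restriction, selects the loops counted by $N_\pm^\circ(A_\circ>A)$. This proves Eq. (9), with

$$
B_\pm=32\,I_\pm[b^2].
$$

Next take $m=(5b_+\Theta^2/36)^{1/3}$ and $\epsilon=c^{-1/3}$. This gives Eq. (10) for the nonnegative leading term $c_\pm-\tilde c_\pm$, with

$$
S_\pm=\tfrac12\,I_\pm\!\left[(5b\Theta^2/36)^{2/3}\right].
$$

It remains to control $\tilde c_\pm$. By Eq. (6),

$$
g^2b|\lambda_1\lambda_2|\,|\tilde c_\pm|^p\le C\,(g^2b|\lambda_2|)^{1-p}|\lambda_1|^{1-2p},
$$

which is integrable in Eq. (11) for $p<1$. Markov's inequality gives $N(|\tilde c_\pm|>c)=O(c^{-p})$, and hence the bound on negative corrections.

Finally, for any $0<\eta<1$, the number $N(c_\pm>c)$ lies between the tails of the leading term at $(1+\eta)c$ and $(1-\eta)c$, up to $O(c^{-3/4})$. Letting $c\to\infty$ and then $\eta\to0$ proves Eq. (10). ∎

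The coefficients can vanish for a narrow ensemble, for example one that contains no reconnections. The next result shows that the exponents are attained.

**Theorem 3.** *For the Hamiltonian (2) and any everywhere positive $\rho$, the constants $B_\pm$ and $S_\pm$ are positive, and $F>0$ on all of $[0,\pi]$.*

*Proof.* At a site where $\nu_l=0$, the gap vanishes and Eq. (3) reduces to

$$
i\hbar\dot\nu_l=(K\alpha+\alpha K)_{ll}.
$$

The right side involves off-diagonal entries of $\alpha$. It is therefore linearly independent of the twenty complex Taylor coefficients of $\nu$ at $\mathbf r_l$ of degree at most three. Together they span the functionals $\mathrm{tr}(Y\alpha)$, with $Y$ in a space $\mathcal Y$ of complex dimension 21.

Choose $R^0=\mathrm{diag}(R_1,R_2)\in\mathcal O$, with the $M$ largest eigenvalues in $R_1$. The two blocks share at most one eigenvalue. By the second assumption, one block has at least 25 eigenvalues, counted with multiplicity, that are absent from the other. Suppose it is $R_1$; the other case follows by transposition.

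Let $E$ be the span of the corresponding eigenvectors, which we are free to choose. The variations of $\alpha$ tangent to $\mathcal O$ at $R^0$ are $R_1\Xi-\Xi R_2$, with $\Xi$ arbitrary. They include every matrix with range in $E$.

We choose $E$ so that no nonzero $Y\in\mathcal Y$ annihilates it. At most 21 vectors are needed, since each new vector can be chosen to lower the dimension of the annihilating subspace. The 21 functionals then have a surjective derivative near $R^0$, and they take all sufficiently small values there.

In particular, for small $\varepsilon>0$ there are states with $\sigma>0$ at $\mathbf r_l$, with $\partial_t\nu=i\varepsilon$, and with spatial Taylor polynomial

$$
\varepsilon\left[z+i\left(\tfrac12a_1x^2+\tfrac12a_2y^2+\tfrac16x^3\right)\right]
$$

for any $a_1,a_2\in[-1,1]$. These states have $g=b=\Theta=\varepsilon$ and $\lambda_i=\varepsilon a_i$.

The evolution is onto, so each of them is reached at any chosen time from an initial state with $\rho>0$. Since $\sigma>0$, the measures $\mu$ give positive weight to its neighbourhood for an open set of $(\zeta,\lambda_1,\lambda_2)$. The choice $(a_1,a_2)=(0,\pm1)$ gives $B_\pm,S_\pm>0$. The choice $(a_1,a_2)=(-\sin^2\frac\phi2,\cos^2\frac\phi2)$ gives $F(\phi)>0$. ∎

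Table I collects the resulting laws. Its third row follows from Eqs. (1) and (8).

| Events counted | Mean number as $\Omega\to\infty$ |
|---|---|
| Reconnections with $A_+>\Omega$; likewise loop deaths with $A_\circ>\Omega$ | $B_+\Omega^{-4}$ |
| Reconnections with $A_->\Omega$; likewise loop births with $A_\circ>\Omega$ | $B_-\Omega^{-4}$ |
| Reconnections with $A_+/A_->\Omega$ | $4F(0)\,\Omega^{-4}$ |
| Reconnections with $c_\pm>\Omega$ | $S_\pm\Omega^{-2/3}$ |

*Table I. Coupling, temperature and polarization enter only through the coefficients.*

Two consequences bear on earlier observations. First, Eq. (9) gives the sum rule

$$
N(A_+>A)-N(A_->A)=N^\circ_+(A_\circ>A)-N^\circ_-(A_\circ>A)+o(A^{-4}). \tag{13}
$$

The asymmetry reported in Refs. [8,10,11] can thus persist at leading order in the tails only together with an equal excess of deaths over births of elongated loops. This relation has no free parameter and holds arbitrarily far from equilibrium.

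Second, the local exponent of an event is $d\ln\delta/d\ln|\tau|=\frac12+c_\pm|\tau|+O(\tau^2)$. When $S_\pm>0$, the number of events in which the linear term exceeds a fixed tolerance decreases only as $|\tau|^{2/3}$. Asymptotically, almost all these deviations are upward. The mean of $|c_\pm|$ is then infinite, so sample averages are a poor way to summarize this correction.

## Conclusions

We have proved the square-root law for almost every initial state of a lattice Fermi superfluid, in BdG, ASLDA and exact many-body dynamics. Universality extends to quantities that vary between collisions. Their statistics carry the exponents $4$ and $2/3$ and the angular factor $\sin^3\phi$, and they obey the sum rule (13). These laws follow from the Jacobian (4) and from the regularity established in Lemma 1.

The results concern the limit $t\to t^*$, and do not address separations much larger than the core, such as those measured in helium. They cover almost every perturbation of a given initial state, though an exactly symmetric state may be exceptional. The exponents are the same on every lattice, but we have not estimated the coefficients or their continuum limit. Simulations of vortex tangles could measure those coefficients and test Eq. (13) directly.

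## References

[1] R. P. Feynman, Prog. Low Temp. Phys. **1**, 17 (1955).

[2] J. Koplik and H. Levine, Phys. Rev. Lett. **71**, 1375 (1993).

[3] S. Nazarenko and R. West, J. Low Temp. Phys. **132**, 1 (2003).

[4] A. Villois, D. Proment, and G. Krstulovic, Phys. Rev. Fluids **2**, 044701 (2017).

[5] L. Galantucci, A. W. Baggaley, N. G. Parker, and C. F. Barenghi, Proc. Natl. Acad. Sci. USA **116**, 12204 (2019).

[6] M. V. Berry and M. R. Dennis, J. Phys. A **40**, 65 (2007).

[7] A. Enciso and D. Peralta-Salas, "Approximation theorems for the Schrödinger equation and quantum vortex reconnection," arXiv:1905.02467.

[8] M. Tylutki and G. Wlazłowski, Phys. Rev. A **103**, L051302 (2021).

[9] M. S. Paoletti, M. E. Fisher, and D. P. Lathrop, Physica D **239**, 1367 (2010).

[10] A. Villois, D. Proment, and G. Krstulovic, Phys. Rev. Lett. **125**, 164501 (2020).

[11] P. Z. Stasiak *et al.*, Proc. Natl. Acad. Sci. USA **122**, e2426064122 (2025).

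[12] J. H. Hannay, "Vortex reconnection rate, and loop birth rate, for a random wavefield," arXiv:1702.04260.

[13] M. V. Berry, J. Phys. A **10**, 2061 (1977).

[14] A. J. Bray, Phys. Rev. E **55**, 5297 (1997).

[15] R. W. Brockett, Linear Algebra Appl. **146**, 79 (1991).

[16] D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed. (Springer, 2006).

[17] V. Guillemin and A. Pollack, *Differential Topology* (Prentice-Hall, 1974).

[18] J.-M. Azaïs and M. Wschebor, *Level Sets and Extrema of Random Processes and Fields* (Wiley, 2009).
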